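# Restructuring of Gold/DNA Nanocomposites: The Relaxation Time for Aggregates of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the low-temperature limit of the Park–Stroud model of gold/DNA nanocomposites. In this model, reaction-limited cluster-cluster aggregation (RLCA) alternates with the breaking of DNA links, each of which survives with probability $p_{\rm eff}$. We prove that the relaxed aggregate of $N$ nanoparticles is compact as $p_{\rm eff}\to1$. The mean relaxation time scales as $(1-p_{\rm eff})^{-\Gamma}$, where $\Gamma$ lies between $[2\sqrt2-2-o(1)]N^{1/3}$ and a constant times $(N\ln N)^{1/3}$. The same power of $N$ governs the time needed to meet any fixed criterion of compactness. The lower bound comes from nucleation on facets and survives the rigid motion of large fragments. The upper bound holds for every initial shape, so that no branched, porous, or hollow aggregate is a substantially deeper trap than a faceted crystal. We comment on the connection with the incomplete relaxation inferred from optical measurements.

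## I. Introduction

Gold nanoparticles coated with DNA assemble reversibly into aggregates [1], whose extinction spectra depend on their size and structure [2]. The structure depends in turn on thermal history. With sufficiently slow cooling, for example, the particles form faceted single crystals [3].

Park and Stroud [4] modeled the restructuring of these aggregates by alternating RLCA [5] with random removal of links. In simulations of up to 1000 particles, a fractal cluster gradually became compact. They estimated the time to detach one monomer as $(1-p_{\rm eff})^{-N_{av}}$, where $N_{av}\le6$ is its number of links, and inferred that compact clusters form even for $p_{\rm eff}$ close to 1. They also attributed an observed "rebound" in the extinction to incomplete relaxation. Their work does not determine how the relaxation time of the whole aggregate depends on its size.

Related questions arise for nanocrystals. Mullins, Rohrer, and Rohrer [6] calculated the barrier for transferring a layer between facets. Combe, Jensen, and Pimpinelli [7] found, by simulation and nucleation theory, that this barrier grows linearly with the crystal diameter, and detailed atomistic calculations have followed [8]. These studies treat particular pathways for convex crystals, and do not exclude much deeper traps among irregular shapes. Rigorous analyses of the lattice gas at fixed particle number are available in two dimensions [9]. The three-dimensional analyses of Ref. [10] concern droplets whose particle number can change.

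Here we bound the barrier for all three-dimensional clusters of $N$ particles. We also prove a lower bound which agrees with it to within a factor of order $(\ln N)^{1/3}$. Together they fix the size exponent of the barrier in the Park–Stroud model at $1/3$. To our knowledge, the upper bound is new for the ordinary cubic lattice gas as well.

Section II describes the model, states the results, and reduces them to a problem about barriers. Section III develops estimates for rearranging a cluster. Section IV derives the bounds, and Section V discusses their meaning and limitations.

## II. Structural Model and Its Low-Temperature Limit

### A. Description of the model

A cluster is a connected set of $N$ sites of the simple cubic lattice, with unit lattice constant. Clusters related by a translation or rotation are identified. Two neighboring occupied sites form a *contact*.

We observe the system just after each aggregation stage, when every contact carries a link. In one Monte Carlo (MC) step, each link breaks independently with probability $q=1-p_{\rm eff}$. The resulting rigid fragments then recombine by RLCA: pairs are placed at random positions and orientations, without overlap, and are joined if they touch.

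We use only two properties of RLCA. First, its probabilities do not depend on $q$. Second, on a large enough lattice, every connected arrangement of the fragments has positive probability, since it can be built one fragment at a time. In particular, the initial aggregation of $N$ monomers can produce any cluster.

For any finite set $A$, connected or not, define

$$H(A)=3|A|-(\text{number of contacts in }A). \tag{1}$$

This is half the number of exposed faces. It also equals the number of *runs*, that is, maximal straight rows of occupied sites parallel to an axis. Hence intersecting a set with a box cannot increase $H$.

For a set $C$ in a coordinate plane, let $h(C)=H(C)-|C|$ be the number of runs within that plane. Counting occupied rows and columns gives $h(C)\ge2\sqrt{|C|}$. If the layers $z=\text{const}$ of $A$ have sizes $n_i$, the largest being $\alpha$, then

$$H(A)\ \ge\ \alpha+2\sum_i\sqrt{n_i}\ \ge\ \alpha+\frac{2|A|}{\sqrt\alpha}\ \ge\ 3|A|^{2/3}. \tag{2}$$

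### B. Stationary state and relaxation time

Let $G_0$ be the set of clusters attaining the minimum $H_{\min}$ of $H$. Let $G_\kappa$ be the set with radius of gyration $R_g\le\kappa N^{1/3}$. We denote by $\tau(G)$ the mean number of MC steps needed to reach $G$ from the initial RLCA cluster.

The notation $f\asymp g$ means that, for $0<q\le1/2$, the ratio $f/g$ lies between positive constants which may depend on $N$ but not on $q$. Constants in $O(\cdot)$ depend on neither $N$ nor $q$. We take $N$ large and write $s=\lceil N^{1/3}\rceil$. Our results are the following.

**(i) The relaxed aggregate is compact.** The stationary distribution satisfies

$$\pi(A)\asymp q^{H(A)-H_{\min}}. \tag{3}$$

There is a constant $\kappa_0$, independent of $N$, such that $G_0\subset G_{\kappa_0}$.

**(ii) The barrier to relaxation grows with size exponent $1/3$.** One has $\tau(G_0)\asymp q^{-\Gamma}$, where

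$$[2\sqrt2-2-o(1)]\,N^{1/3}\ \le\ \Gamma\ \le\ O\big((N\ln N)^{1/3}\big). \tag{4}$$

**(iii) The barrier to compaction has the same exponent.** For each fixed $\kappa\ge\kappa_0$, one has $\tau(G_\kappa)\asymp q^{-\Gamma_\kappa}$. Here $\Gamma_\kappa\le\Gamma$, and for large $N$ the exponent $\Gamma_\kappa$ exceeds a positive constant times $\kappa^{-1/2}N^{1/3}$.

Statements (ii) and (iii) also hold if the mean time is maximized over initial clusters.

### C. Reduction to a barrier problem

Consider all collections of connected fragments from which both $A$ and $B$ can be assembled. Let $D(A,B)$ be the smallest total $H$ of such a collection. We call it the *level* of the transition. It is symmetric in $A$ and $B$.

Splitting $A$ into prescribed fragments $A_i$ requires breaking the $\sum_iH(A_i)-H(A)$ links between them. The two properties of RLCA therefore give the transition probability

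$$P(A,B)\asymp q^{D(A,B)-H(A)},\qquad A\ne B. \tag{5}$$

The model need not obey detailed balance. However, the stationary probabilities and mean hitting times of a finite irreducible chain are ratios of polynomials, with nonnegative coefficients, in its off-diagonal transition probabilities [11]. Up to constant factors, we may thus replace $P$ by $q^{D(A,B)-H(A)}/\Omega$, where $\Omega$ is the number of clusters. The new chain obeys detailed balance with weights $q^{H(A)}$, which proves Eq. (3).

For $A\notin G$, let $W(A,G)$ be the minimum, over sequences of transitions from $A$ to $G$, of the highest level used. Regard the new chain as an electrical network with conductances $q^{D(A,B)}$. The effective conductance from $A$ to $G$ is $\asymp q^{W(A,G)}$. An optimal sequence gives the lower bound. The bonds leaving the set reachable from $A$ below level $W(A,G)$ give the upper bound.

The probability $\eta(A)$ of reaching $G$ before returning to $A$ is this conductance divided by $\Omega q^{H(A)}$ [12]. The mean number of visits to $A$ before reaching $G$ is at most $1/\eta(A)$, with equality if the chain starts at $A$. Since every initial cluster has positive probability,

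$$\tau(G)\asymp q^{-\Gamma(G)},\qquad \Gamma(G)=\max_{A\notin G}\,[W(A,G)-H(A)]. \tag{6}$$

## III. Rearrangement of a Cluster

### A. Single-monomer paths

A *path of height $E$* is a sequence of $N$-site sets, all with $H\le E$, in which each set differs from the preceding one by the relocation of one monomer. The sets need not be connected.

Every such path gives a sequence of MC transitions with levels at most $E+6$. To see this, join the components of each set rigidly into a cluster. The clusters representing consecutive sets $A$ and $A'$ can both be assembled from one monomer and the components of $A\cap A'$. These fragments have total $H(A\cap A')+3\le H(A)+6$.

### B. Width of a set

Order the sites of a set $S$, and record the largest number of contacts between an initial segment and the rest. The minimum of this number over orderings is the *width* $w(S)$, also known as the cutwidth [13]. Adding one site raises the width by at most 6. A union of sets with no mutual contacts has the width of its widest member.

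Suppose the sites of $S$ can be drawn at distinct points of a square grid, with contacts joining neighboring points. Call the space between two consecutive rows a *gap*. If at most $k$ gaps are designated exceptional, and all the other gaps together are crossed by at most $k^2$ contacts, then

$$w(S)\le5k. \tag{7}$$

To prove this, divide the gaps into consecutive blocks of $2k$, and select the least crossed nonexceptional gap in each block. The selected gaps carry at most $k$ contacts in all. They separate strips of fewer than $4k$ rows. List the strips in succession, each column by column. Within the current strip, an initial segment cuts at most one contact per row and one further contact. This gives Eq. (7).

In particular, *a planar set has width $O(k)$ if all but $O(k^2)$ of its sites lie in $O(k)$ rows.*

### C. Exchange of two sets of monomers

Let $B$ and $S$ be disjoint. For $X\subset S$,

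$$H(B\cup X)-H(B)=\sum_{v\in X}\lambda(v)+\tfrac12\,(\text{contacts between }X\text{ and }S\setminus X).$$

Here $\lambda(v)$ is 3, minus the number of contacts of $v$ with $B$, minus half the number with $S$.

Take an ordering of $S$ which attains its width, and form the partial sums of $\lambda-\bar\lambda$, where $\bar\lambda$ is the mean. As in the cycle lemma [14], restart the ordering cyclically just after the largest partial sum. All the new partial sums are nonpositive. Each new initial segment $X_j$, of $j$ sites, has at most $2w(S)$ contacts with the rest of $S$. Hence

$$H(B\cup X_j)\le H(B)+\frac{j}{|S|}\,[H(B\cup S)-H(B)]+w(S). \tag{8}$$

We call such an ordering *balanced*. For a planar set $C$, with $B$ empty, Eq. (8) reads

$$h(X_j)\le j\rho(C)+w(C),\qquad \rho(C)=h(C)/|C|. \tag{9}$$

Now let $A=B\cup X$ and $A'=B\cup Y$, where $B,X,Y$ are disjoint and $|X|=|Y|=n$. Empty $X$ in the reverse of a balanced order while filling $Y$ in a balanced order. Contacts between $X$ and $Y$ only lower $H$, so

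$$H(B\cup X_{n-j}\cup Y_j)\le H(B\cup X_{n-j})+H(B\cup Y_j)-H(B).$$

By Eq. (8), $A$ and $A'$ are joined by a path of height

$$\max\{H(A),H(A')\}+w(A\setminus A')+w(A'\setminus A). \tag{10}$$

## IV. Bounds on the Relaxation Time

For the upper bound, we carry an arbitrary set to one fixed, nearly cubic cluster in three stages. We then show that the relaxed clusters are compact, and finally derive the lower bounds.

### A. Symmetrization along a diagonal

The difficult shapes are those, such as a large hollow box, whose layers are too wide to be moved cheaply. We first remove this obstacle. Put

$$M=\log_2(N+1),\qquad k=\lceil(NM)^{1/3}\rceil .$$

*Every $N$-site set $A$ is joined, by a path of height $H(A)+O(k)$, to a set with no larger $H$ whose layers $z=\text{const}$ all have width $O(s)$.*

Write $t=y+z$ and $\mathbf e=\mathbf e_y+\mathbf e_z$. A *string* is a maximal sequence $v,v+\mathbf e,v+2\mathbf e,\ldots$ of occupied sites. Its *center* is the mean of $t$ over the string, which is an integer. Define

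$$\Phi(A)=\sum_{v\in A}|4t(v)-1| .$$

Suppose some center is neither 0 nor 1. We will find a set $A'$ with either smaller $H$, or equal $H$ and smaller $\Phi$, such that $A\setminus A'$ and $A'\setminus A$ have width $O(k)$. We call this an *improvement*.

Let the largest center be $c\ge2$. Reflection in the plane $t=c$ is

$$\sigma(x,y,z)=(x,\,c-z,\,c-y).$$

Because no center exceeds $c$,

$$v\in A,\ t(v)\ge c\quad\Longrightarrow\quad v,\ v-\mathbf e,\ \ldots,\ \sigma v\in A. \tag{11}$$

Introduce the glide reflection $\gamma v=\sigma v-\mathbf e_y$ and the set

$$F=\{v\in A:\ t(v)\ge c,\ \gamma v\notin A\}.$$

Since $\sigma(v+\mathbf e_z)=\gamma v$, Eq. (11) shows that $v+\mathbf e_z$ is vacant for every $v\in F$. Thus the parts of $F$ in different planes $z=\text{const}$ have no mutual contacts.

Within one such plane, different sites lie on different strings. By Eq. (11), at most $N/s\le s^2$ of them have $t-c\ge s$. The others lie in $s$ rows. Therefore $w(F)=O(s)$.

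Define $F'$ in the same way, with $y$ and $z$ interchanged. There are two cases.

#### 1. Many planes

Suppose $F$ meets more than $M$ planes $z=\text{const}$. (If $F'$ meets more than $M$ planes $y=\text{const}$, the argument is the same.) Its planar parts form more than $N+1$ different unions, so two unions have equal size. Removing their common parts leaves disjoint nonempty unions $X$ and $Y$ with $|X|=|Y|$. Consider the two $N$-site sets

$$A_1=(A\setminus X)\cup\gamma Y,\qquad A_2=(A\setminus Y)\cup\gamma X.$$

Let $v\in Y$ have a neighbor $v'\in A\setminus Y$. We claim that $\gamma v'\in A\setminus X$.

- If $t(v')\ge c$, note that $v'\notin F$, since a neighbor of $v$ in $F$ would belong to $Y$. Hence $\gamma v'$ is occupied. It has $t<c$, so it is not in $X$.
- If $t(v')<c$, then $t(v)=c$ and $v-\mathbf e_y=\gamma v$ is vacant. Hence $v'=v-\mathbf e_z$ and $\gamma v'=v$, which is not in $X$.

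Consequently, adding $\gamma Y$ to $A\setminus X$ creates at least as many contacts as removing $Y$ from $A$ destroys. The same holds with $X$ and $Y$ interchanged, and so

$$H(A_1)+H(A_2)\le2H(A). \tag{12}$$

The glide sends $t\ge c$ to $2c-1-t$, which is strictly closer to $1/4$. Hence $\Phi(A_1)+\Phi(A_2)<2\Phi(A)$, and at least one of $A_1,A_2$ is an improvement.

#### 2. Few planes

Suppose instead that $F$ and $F'$ each meet at most $M$ of their respective planes. We use a polarization [15], that is, a rearrangement across a mirror plane.

Let $\sigma'v=\sigma v-\mathbf e$ be reflection in $t=c-1$, and put

$$T=\{v\in A:\ t(v)\ge c,\ \sigma'v\notin A\},\qquad A'=(A\setminus T)\cup\sigma'T.$$

By Eq. (11), $T$ consists of the upper ends of the strings with center $c$. Any site of $A\setminus T$ adjacent to $T$ has $t\ge c-1$, and its image under $\sigma'$ also lies in $A\setminus T$. Thus $H(A')\le H(A)$. Also $\Phi(A')<\Phi(A)$, because $c-1>1/4$.

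To bound $w(T)=w(\sigma'T)$, draw each site of $T$ at $(x,u)$, where $u=y-z$ labels the rows. These points are distinct, and contacts join neighboring points. A contact crossing a gap has the form $\{v-\mathbf e_y,v\}$ or $\{v-\mathbf e_z,v\}$. In the first case $\gamma v=\sigma'(v-\mathbf e_y)$ is vacant, so $v\in F$. In the second case, $v\in F'$.

Let $m=\lceil k/M\rceil$. The sites of $F\cup F'$ with $t-c<m$ take at most $2Mm=O(k)$ values of $u$. Designate the gaps next to these rows as exceptional. For a contact crossing any other gap, $v$ is the upper end of a string of more than $m$ sites. There are at most $2N/m\le2k^2$ such contacts. Equation (7) gives $w(T)=O(k)$, so $A'$ is an improvement.

#### 3. Termination

If the smallest center is at most $-1$, apply the same constructions with the signs of $y$ and $z$ reversed. The mirror planes then lie below $t=1/4$, and $\Phi$ again decreases.

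Since $H$ and $\Phi$ are nonnegative integers, repeated improvement must stop. It never raises $H$, so by Eq. (10) the whole path has height $H(A)+O(k)$.

At the end all centers are 0 or 1, and each site lies on a string of at least $|t|$ sites. In any layer $z=\text{const}$, at most $s^2$ sites therefore have $|t|>s$, and the rest occupy at most $2s+1$ rows. Every layer has width $O(s)$, as claimed.

### B. Conversion to a stack

A *stack* over a planar base $C$ consists of copies of $C$ in consecutive planes, followed by an initial segment of a balanced ordering of $C$. By Eq. (9), a stack of $N$ monomers has

$$H\le E(C)+w(C),\qquad E(C)=|C|+N\rho(C). \tag{13}$$

*If all layers of $A$ normal to one axis have width at most $w$, then a path of height $H(A)+2w$ leads to a stack over a connected base $C$ with $E(C)\le H(A)$.*

Take the axis to be vertical, and list the connected components $C_1,C_2,\ldots$ of all the layers from bottom to top. At a general stage, $C_i,\ldots,C_j$ remain in place. There may also be a stack of copies of $C_i$ beneath $C_i$, and a stack of copies of $C_j$ above $C_j$.

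If $\rho(C_j)\ge\rho(C_i)$, dismantle the upper stack and then $C_j$ itself, one monomer at a time in reverse balanced order. Add each monomer to the lower stack. If $\rho(C_j)<\rho(C_i)$, transfer in the opposite direction. Continue until $i=j$.

The number of vertical runs never increases, because monomers leave the ends of columns and are placed next to occupied sites in their new columns. To count the horizontal runs, assign each monomer the value of $\rho$ for the component or stack containing it. The sum of these values initially equals the number of horizontal runs, and it never increases. At most two copies are incomplete at any time, so by Eq. (9) the true count exceeds this sum by at most $2w$. This proves the claim.

We can also arrange that $|C|\le s^2$. If $|C|>s^2$, the stack is at most $s$ layers high. Its layers normal to $x$ then have width $O(s)$, and we repeat the construction along $x$. This does not enlarge the extent in $z$. If the new base is again too large, both the $x$ and $z$ extents are at most $s$, and a third application along $y$ succeeds. These repetitions add $O(s)$ to the bounds.

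### C. Reshaping the base

Let bases $C$ and $C'$ contain $O(s^2)$ sites and differ in $O(s)$ sites. Then their stacks are joined by a path of height

$$\max\{E(C),E(C')\}+O(s). \tag{14}$$

Indeed, let $A_j$ consist of $j$ copies of $C'$ followed by a stack of the remaining monomers over $C$, for $0\le j\le N/|C'|$. Then

$$H(A_j)\le|C\cup C'|+j|C'|\rho(C')+(N-j|C'|)\rho(C)+w(C),$$

which is bounded by Eq. (14). Consecutive sets $A_j$ differ in $O(s^2)$ sites of a single plane and $O(s)$ other sites. The same is true of the last $A_j$ and the stack over $C'$. These differences have width $O(s)$, and Eq. (10) applies.

We now make the connected base $C$ nearly square, without changing its area $n\le s^2$ or exceeding its initial $h$. Let its bounding rectangle have $\ell$ columns of length $m\le\ell$. Unless $C$ fills the rectangle, its boundary has an inner corner, and filling that corner does not increase $h$. Repeating this gives an increasing sequence of sets ending with the full rectangle.

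From each set in this sequence, retain only the first $n$ sites, counted column by column. This can only shorten or delete runs. We obtain bases of area $n$ with $h\le h(C)$, consecutive ones differing in at most two sites. The last consists of $\ell'=\lceil n/m\rceil\le\ell$ columns, all complete except possibly the final one.

If $\ell'<\ell$, begin again with the smaller bounding rectangle. If $\ell'=\ell\ge m+2$, lay the final column, of at most $m\le s$ sites, along the top of the others. This preserves $h$ and changes the rectangle to $(\ell-1)\times(m+1)$; then begin again. Each repetition lowers $\ell+m$, or preserves it and lowers $\ell-m$. The process therefore ends with $\ell'=\ell\le m+1$.

The base now differs from an $\ell\times\ell$ square in $O(s)$ sites, with $\ell\le s+1$. Completing the square raises $E$ by at most $O(s)$, since the square has $\rho=2/\ell\le2/\sqrt n$. Finally, change $\ell$ to $s$ in unit steps. For squares, $E=\ell^2+2N/\ell$ is convex in $\ell$, and its value at $\ell=s$ is within $O(1)$ of its minimum $3N^{2/3}$. Hence $E$ rises by at most $O(1)$ during these steps.

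We have reached a fixed cluster $Q_N$, the stack over the $s\times s$ square with a chosen balanced ordering. The complete path from $A$ has height $H(A)+O(k)$. Apply the same construction to a member of $G_0$ and reverse it. By Sec. III A,

$$W(A,G_0)-H(A)=O\big((N\ln N)^{1/3}\big) \tag{15}$$

for every cluster $A\notin G_0$. This is the upper bound in Eq. (4).

The logarithm is needed only for clusters of large surface area. By Eq. (2), every layer has at most $H(A)$ sites, and hence width $O(\sqrt{H(A)})$. Omitting Sec. IV A therefore gives a barrier $O(\sqrt{H(A)})$. This is $O(N^{1/3})$ whenever $H(A)=O(N^{2/3})$.

### D. Compactness of the relaxed cluster

Minimal-surface clusters have been studied in detail [16], but the property we need has a short proof. Equation (13), applied to $Q_N$, gives

$$H_{\min}\le3N^{2/3}+O(s). \tag{16}$$

For a cluster in $G_0$, Eq. (2) then implies that $\alpha$ is at least a constant times $s^2$, and that

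$$\sum_i2\sqrt{n_i}\,\Big(1-\sqrt{n_i/\alpha}\Big)=O(s).$$

Each nonempty layer with $n_i\le\alpha/4$ contributes at least 1 to this sum. The other layers number at most $4N/\alpha=O(s)$. The cluster is connected, so its extent along each axis is $O(s)$. This completes the proof of (i), and shows that $\Gamma_\kappa\le\Gamma$.

### E. Faceted traps

Let $K$ be an $L\times L\times L'$ box, with $L$ large and $L'\ge L+4$, so that $H(K)=L^2+2LL'$. Suppose $N=L^2L'+r$ with $0\le r<L^2$. Form a cluster $A_0$ by adding a nearly square island of $r$ monomers to an end face. Then

$$H(A_0)\le H(K)+2\sqrt r+2.$$

For any $N$-site set $B$, let $d=|K\setminus B|$. We first show that, for $d\le L^2/2$,

$$H(B)\ge H(K)+2\sqrt d+2\sqrt{L^2-d}-2L-O(1). \tag{17}$$

The right side is the energy of the layer-transfer picture of Ref. [6]. Equation (17) says that no other arrangement does appreciably better.

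Among $n$ axis-parallel lattice lines, the number $I$ of intersecting pairs is at most $n(n+1)/4$. This follows from the degree count used for Mantel's theorem. Two intersecting lines are both met by at most one other line, so their degrees in the intersection graph sum to at most $n+1$. Summing over intersecting pairs gives $4I^2/n\le\sum\deg^2\le I(n+1)$.

Now $H(B)$ is at least the number of lines meeting $B$, whereas $H(K)$ equals the number meeting $K$. There are at least $d$ sites of $B$ outside $K$. Each is the intersection of two lines which miss $K$, so at least $2\sqrt d-1$ lines are gained.

If $n$ lines meet $K$ but miss $B$, they cover at least $Ln-n(n+1)/4$ vacant sites of $K$. Any $L$ such lines would cover more than $L^2/2$ sites, so $n<L$. Solving the quadratic inequality gives $n\le2L-2\sqrt{L^2-d}+O(1)$. This proves Eq. (17).

Next we show that rigid fragments cannot jump over this barrier. Let $B$, with $d\le L^2/2$, split into fragments $B_i$ with $\sum_iH(B_i)\le H(K)+2L$. Put $v_i=|B_i\cap K|$. Applying Eq. (2) to $B_i\cap K$, with $\alpha\le L^2$, gives

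$$H(B_i)\ge\frac{2v_i}{L}+\min\{v_i^{2/3},L^2\}. \tag{18}$$

Since $\sum_iv_i=L^2L'-d$, it follows that

$$\sum_i\min\{v_i^{2/3},L^2\}\le L^2+3L.$$

If every $v_i$ were below $L^3$, the left side would be at least $\sum_iv_i/L\ge L^2+7L/2$, which is impossible. One fragment therefore has $v_i\ge L^3$. The others satisfy $\sum v_i^{2/3}\le3L$, and so contain at most $(3L)^{3/2}$ sites of $K$.

Follow any sequence of transitions from $A_0$ with levels at most $H(K)+2L$, keeping the large fragment in place at each step. Then $d$ increases by at most $(3L)^{3/2}$ per step. Before first exceeding $L^2/2$, it must come within this distance of $L^2/2$. There the right side of Eq. (17) is within $O(1)$ of its maximum, $H(K)+(2\sqrt2-2)L-O(1)$. Sequences using levels above $H(K)+2L$ exceed this value anyway.

Thus, if no cluster in $G$ can be placed with $d\le L^2/2$,

$$\Gamma(G)\ge(2\sqrt2-2)L-2\sqrt r-O(1). \tag{19}$$

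It remains to choose $L$ so that $r$ is small. Fix an integer $\mu\ge1$, and put $L_0=(N/\mu)^{1/3}$ and $J=L_0^{2/3}$. Let $L$ decrease through the integers from $L_0-J$ to $L_0-2J$. Each step raises $N/L^2$ by the integer $2\mu$ plus a positive amount of order $J/L_0$. These extra amounts have a sum of order $J^2/L_0$, which diverges with $N$.

The fractional part of $N/L^2$ therefore wraps around, and just after doing so it is $O(J/L_0)$. For this $L$, take $L'=\lfloor N/L^2\rfloor$. Then $r=o(L^2)$, $L\sim L_0$, $L'\sim\mu L_0$, and $L'\ge L+4$.

For $\mu=1$, Eq. (18) shows that every set with $d\le L^2/2$ has

$$H\ge L^2+\frac{2N}{L}-O(L)\ge3N^{2/3}+3J^2-O(L).$$

Since $J^2\gg s$, Eq. (16) excludes all such sets from $G_0$. Equation (19) now gives the lower bound in Eq. (4).

For general $\mu$, a set with $d\le L^2/2$ contains all but $o(N)$ sites of $K$, and so has $R_g\ge[1-o(1)]L'/\sqrt{12}$. Choose the smallest $\mu$ with $\mu^{2/3}\ge4\kappa$. For large $N$ no such set belongs to $G_\kappa$, and $L$ is of order $\kappa^{-1/2}N^{1/3}$. Equation (19) completes the proof of (iii).

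## V. Discussion and Conclusions

We have proved that the relaxed Park–Stroud aggregate is compact at low temperature, and have found the size exponent of its relaxation barrier. In the two-state description of Ref. [4], $q=[1-p(T)]^{N_d/6}$, where $p(T)$ is the fraction of hybridized strands and $N_d$ is the number of strands per particle. Our result then takes the form

$$\ln\tau\simeq\Gamma\,\frac{N_d}{6}\,\ln\frac1{1-p(T)},\qquad \Gamma=N^{1/3+o(1)}. \tag{20}$$

The activation free energy is thus proportional to the surface area of a nanoparticle, through $N_d$, and essentially to the diameter of the compacted aggregate. Detaching one monomer costs at most six links. Relaxation out of the deepest traps costs a number of links which grows without bound with $N$. This supports the suggestion of Ref. [4] that large aggregates can remain unrelaxed during an optical measurement, although their stationary state is compact. We have not recalculated the extinction spectra or the melting point.

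The results have three limitations. First, $q\to0$ is taken at fixed $N$, and we have not estimated the $N$-dependent prefactors. We therefore do not locate a sol-gel threshold with $N\to\infty$ taken first. Second, the mean time is controlled by the deepest trap, which an individual RLCA cluster may avoid. Third, the bounds in Eq. (4) differ by a factor of order $(\ln N)^{1/3}$, which enters through the matching of subset sizes in Sec. IV A. We expect that this factor can be removed, but have shown this only for clusters with surface area $O(N^{2/3})$.
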